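\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Hypercyclic algebras under the Cauchy product]{Existence and non-existence of hypercyclic algebras under the Cauchy product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every mixing weighted backward shift on a Fr\'echet algebra of holomorphic functions on a disc has a dense, infinitely generated hypercyclic algebra, provided only that the polynomials are dense and that Cauchy's estimates hold. The same is true for mixing bilateral shifts on the Wiener algebra $\ell^1(\mathbb Z)$. Both results fail if mixing is weakened to hypercyclicity, and the first one fails for algebras that contain divergent series. In contrast, on the algebra of all formal power series every hypercyclic operator, shift or not, has such an algebra.
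\end{abstract}

\maketitle

The vectors with a dense orbit under an operator $T$ on a Fr\'echet space $X$ form a set $HC(T)$ that has more structure than its definition suggests. By the theorem of Herrero and Bourdon, as soon as it is non-empty it contains the non-zero elements of a dense subspace, see \cite[Theorem 2.55]{GP}. If $X$ is an algebra, one would like to know when the subspace can be replaced by a subalgebra. A non-zero subalgebra of $X$ inside $HC(T)\cup\{0\}$ is called a \textit{hypercyclic algebra}, and $HC(T)$ is \textit{algebrable} if there is one that is not finitely generated.

The answer depends on the operator. Translations on $H(\mathbb C)$ have no hypercyclic algebra \cite{ACPS}. The differentiation operator has one, by Shkarin \cite{Sh} and by Bayart and Matheron \cite{BM}, and even a dense and infinitely generated one, by B\`es and Papathanasiou \cite{BP}. Every separable infinite-dimensional Fr\'echet algebra carries some operator with a hypercyclic algebra \cite{CR}, see also \cite{AGG}, so the problem is to decide the matter for given classes of operators. For convolution operators we refer to \cite{Ba,BCP}. The systematic study of weighted backward shifts was begun by Falc\'o and Grosse-Erdmann \cite{FG}. Under coordinatewise multiplication, Bayart, Costa J\'unior and Papathanasiou \cite{BCP} then obtained a characterization, and this line of work has been extended to trees \cite{AC} and to double shifts \cite{CWZ}.

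Less is known for the Cauchy product, which is the usual product of power series. In \cite{FG}, algebrability is proved for mixing shifts on algebras whose basis has a certain Property B. The strongest result so far is \cite[Theorem 1.3]{BCP}, which covers all hypercyclic shifts on so-called regular algebras. Both papers require that submultiplicativity can be reversed on the monomials: for every $r$ there are $q$ and $C$ such that
\begin{equation}\label{eq:reg}\tag{R}
\|z^n\|_r\,\|z^k\|_r\leq C\|z^{n+k}\|_q,\quad n,k\geq 0.
\end{equation}
This is a severe restriction. In a Banach algebra it forces $\|z^n\|$ to be comparable to a geometric sequence. It thus excludes the Beurling algebras with weight $(n+1)^s$, $s>0$, the Dirichlet type algebras, and the algebras of functions with finitely many continuous derivatives on the closed disc. Moreover, as far as we know, no hypercyclic weighted shift without a hypercyclic algebra was known for the Cauchy product, and bilateral shifts had only been treated under coordinatewise multiplication.

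Our main result, Theorem \ref{thm:main}, removes \eqref{eq:reg} for algebras of holomorphic functions: \textit{every mixing weighted backward shift on such an algebra has a dense hypercyclic algebra with infinitely many free generators}. No condition is imposed on the weight or on the growth of $\|z^n\|_q$. We also show that this is sharp. Among the Beurling algebras with a log-concave weight, those isomorphic to $\ell^1$ by a dilation are the only ones on which all hypercyclic shifts have a hypercyclic algebra, and those consisting of holomorphic functions are the only ones on which all mixing shifts do (Theorem \ref{thm:beurling}). So, of the two hypotheses in \cite{FG}, mixing and Property B, either can be dropped for algebras of holomorphic functions, but not both. On the Wiener algebra $\ell^1(\mathbb Z)$ every mixing bilateral shift has a hypercyclic algebra (Theorem \ref{thm:bil}). But some hypercyclic one has none (Theorem \ref{thm:bilneg}), so that the theorem of \cite{BCP} for $\ell^1$ has no bilateral version. Finally, on the algebra of formal power series the Herrero--Bourdon theorem holds with algebras in place of subspaces, for all operators (Theorem \ref{thm:omega}).

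As in the earlier papers, we add to a polynomial a small perturbation $h$ of high degree, and one power $h^k$ is responsible for hitting a target. In \cite{Sh,BM,FG} this is the highest power that occurs, while the first power is used for certain convolution operators in \cite[Section 3]{Ba}. The new point is that the weight chooses both $k$ and the degree of $h$, by an extremal argument that starts from the central index of Wiman--Valiron theory \cite{Ha}. For the main counterexamples we show that a hypercyclic algebra forces the orbits of $x$ and $x^3$ to be moderate at the same times. This rests on a measure argument in the spirit of Borichev's for common hypercyclic vectors, see \cite[Chapter 7]{BM}.

Section \ref{sec:not} fixes the notation and recalls a Baire criterion. The main theorem is proved in Section \ref{sec:hol}, and its sharpness in Section \ref{sec:beur}. Sections \ref{sec:bil} and \ref{sec:omega} deal with bilateral shifts and with formal power series, respectively.

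\section{Notation and terminology}\label{sec:not}

All algebras are complex and commutative. The topology of a \textit{Fr\'echet algebra} is given by an increasing sequence $(\|\cdot\|_q)_{q\geq1}$ of submultiplicative seminorms. We identify the space $\omega$ of all sequences $x=(x_n)_{n\geq 0}$, under coordinatewise convergence, with the algebra of formal power series $\sum x_nz^n$. A \textit{Fr\'echet sequence algebra} is a Fr\'echet algebra that is a continuously embedded subalgebra of $\omega$ and contains the polynomials. The letter $C$ denotes constants that may change from line to line.

\begin{definition}
A Fr\'echet sequence algebra $X$ is \textit{standard} if the polynomials are dense in $X$ and the maps $x\mapsto x_nz^n$, $n\geq 0$, are equicontinuous on $X$ (Cauchy's estimates). It is an \textit{algebra of holomorphic functions} if all its elements converge on a common disc about $0$.
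\end{definition}

\begin{example}\label{ex}
(a) If $(z^n)_n$ is a basis of $X$ then $X$ is standard. This applies to the Beurling algebras $\{x:\sum|x_n|(n+1)^s<\infty\}$, $s\geq 0$, and to the Dirichlet type spaces $\{x:\sum |x_n|^2(n+1)^s<\infty\}$, $s>1$, which are Banach algebras under an equivalent norm.

(b) The disc algebra is standard, and so are the algebras $A^k(\mathbb D)$ of holomorphic functions whose first $k$ derivatives extend continuously to $\overline{\mathbb D}$.
\end{example}

We put $\rho_q=\lim_n\|z^n\|_q^{1/n}=\inf_{n\geq1}\|z^n\|_q^{1/n}$. In an algebra of holomorphic functions, evaluation at some point other than $0$ is continuous by the Banach--Steinhaus theorem. Hence $\rho_q>0$ for all large $q$.

Given non-zero complex numbers $w_n$, $n\geq 1$, the weighted backward shift is defined by $B_wx=(w_{n+1}x_{n+1})_{n\geq 0}$. A shift on $X$ is always assumed to be continuous. We write
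\[
v_0=1,\quad v_n=w_1\cdots w_n,\quad V_n=\log|v_n|,\quad f_n=z^n/v_n,
\]
so that $B_wf_n=f_{n-1}$ for $n\geq1$ and $B_wf_0=0$. If $(z^n)_n$ is a basis, then $B_w$ is hypercyclic if and only if a subsequence of $(f_n)_n$ tends to $0$, see \cite[Theorem 4.8]{GP}.

An operator $T$ is \textit{mixing} if, for all non-empty open sets $U$ and $O$, the set $T^n(U)$ meets $O$ for all large $n$. On a standard algebra,
\begin{equation}\label{eq:mix}
B_w\text{ is mixing}\iff f_n\to 0 .
\end{equation}
Indeed, if $B_w$ is mixing then there are $x^{(n)}\to0$ with $B_w^nx^{(n)}\to 1$. Thus $v_nx^{(n)}_n\to1$, while $x^{(n)}_nz^n\to0$ by equicontinuity. The converse follows from Kitai's criterion.

We say that $T$ has a \textit{dense free hypercyclic algebra} if there is a dense sequence $(u_j)_{j\geq 1}$ in $X$ such that $P(u_1,\ldots,u_d)\in HC(T)$ for all $d$ and all polynomials $P\neq0$ with $P(0)=0$. The $u_j$ are then free generators, and $HC(T)$ is algebrable. The following criterion is a form of \cite[Lemma 3.1]{BP} and \cite[Theorem 2.1]{BCP}. We write $u^\alpha=u_1^{\alpha_1}\cdots u_d^{\alpha_d}$.

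\begin{lemma}\label{lem:baire}
Let $T$ be an operator on a separable Fr\'echet algebra $X\neq\{0\}$. Suppose that the following holds for every $d\geq 1$ and every finite non-empty set $A\subset\mathbb N_0^d\setminus\{0\}$, with lexicographically largest element $\beta$. For all non-empty open sets $U_1,\ldots,U_d,O,W$ with $0\in W$ there are $u\in U_1\times\cdots\times U_d$ and $N\geq 1$ such that
\begin{equation}\label{eq:crit}
T^Nu^\beta\in O\quad\text{and}\quad T^Nu^\alpha\in W\text{ for }\alpha\in A\setminus\{\beta\}.
\end{equation}
Then $T$ has a dense free hypercyclic algebra.
\end{lemma}

\begin{proof}
For given $A$, $O$ and $W$, the sequences $u\in X^{\mathbb N}$ that satisfy \eqref{eq:crit} for some $N$ form a dense open set. The sequences with dense range form a dense $G_\delta$-set. By Baire's theorem some $u$ belongs to all these sets, where $O$ and $W$ run through a countable base. Let $P(u)=\sum_{\alpha\in A}c_\alpha u^\alpha$ with all $c_\alpha\neq0$. Then $c_\beta y$ is in the closure of the orbit of $P(u)$, for every $y\in X$.
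\end{proof}

In each application of this lemma we use the following notation. Variables that do not occur in $A$ can be discarded, so we assume that $m:=\beta_1\geq1$. Then $\alpha_1\leq m$ for all $\alpha\in A$. We fix positive integers $\nu_1,\ldots,\nu_d$, for instance suitable powers of a large integer, such that
\[
[\alpha]=\nu_1\alpha_1+\cdots+\nu_d\alpha_d
\]
is strictly increasing, for the lexicographic order, on the set of multi-indices that lie coordinatewise below some element of $A$. With $\iota_j$ denoting the $j$-th unit multi-index, we have for $\alpha\in A$
\begin{equation}\label{eq:exp}
(u_1+h,u_2,\ldots,u_d)^\alpha=\sum_{i=0}^m g_{\alpha,i}h^i,\qquad g_{\alpha,i}=\tbinom{\alpha_1}{i}u^{\alpha-i\iota_1},
\end{equation}
where $g_{\alpha,i}=0$ if $i>\alpha_1$.

\section{Fr\'echet algebras of holomorphic functions}\label{sec:hol}

Throughout this section, $X$ is a standard algebra of holomorphic functions and $T=B_w$ is a mixing shift on $X$. After omitting finitely many seminorms we have $\rho_q>0$ for all $q$. We set
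\[
a_q(n)=\log\|z^n\|_q,\qquad b_q(n)=V_n-a_q(n)=-\log\|f_n\|_q .
\]
Then $b_q(n)\to\infty$ by \eqref{eq:mix}, and
\begin{equation}\label{eq:a}
a_q(n+t)\leq a_q(n)+a_q(t),\qquad a_q(n)\geq n\log\rho_q,\qquad \frac{a_q(n)}{n}\to\log\rho_q .
\end{equation}
Since $f_{n-t}=T^tf_n$, for all $q$ and $t_0$ there are $q'\geq q$ and $C$ such that
\begin{equation}\label{eq:b}
b_q(n-t)\geq b_{q'}(n)-C,\quad 0\leq t\leq t_0\leq n.
\end{equation}

The weight may be very irregular. Given an integer $K\geq1$, we measure its rise and its oscillation just before $n\geq K$ by
\[
R(n)=1+\max_{n-K\leq s\leq n}(V_n-V_s),\qquad \Omega(n)=\max_{n-K\leq s,s'\leq n}|V_s-V_{s'}| .
\]
Continuity of $T$ gives some control of the first quantity.

\begin{lemma}\label{lem:rise}
We have $R(n)=O(n)$, and $R(n)=o(b_q(n))$ for every $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:a}, for every $q$ there is some $q'$ such that, for $0\leq t\leq K$,
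\[
V_n-V_{n-t}\leq a_{q'}(n)-a_q(n-t)+O(1)\leq a_{q'}(n)-a_q(n)+O(1).
\]
Thus $R(n)\leq a_{q'}(n)-a_q(n)+O(1)$, which is $O(n)$. We apply this estimate $l$ times, along indices $q=q_0\leq q_1\leq\cdots\leq q_l$, and add. This gives
\[
lR(n)\leq a_{q_l}(n)-a_q(n)+O(1)=b_q(n)-b_{q_l}(n)+O(1),
\]
which is at most $b_q(n)$ for large $n$. Since $l$ is arbitrary, the result follows.
\end{proof}

The next lemma is the heart of the proof. We will use a perturbation $h$ that lives near the degree $n/k$ and has coefficients of size at most $e^{\xi}$. Condition (a) will make $h$ small, and condition (b) will make the powers $h^i$, $i>k$, harmless.

\begin{lemma}\label{lem:select}
Let $m,K,E,q\geq1$ be integers. There is a sequence of pairs $(k,n)$ with $1\leq k\leq m$ and $n\to\infty$ along which the numbers $\xi=-V_n/k+K\Omega(n)$ satisfy:
\begin{enumerate}
\item[(a)] $\xi+\max\{a_q(s):|s-n/k|\leq E\}\to-\infty$;
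\item[(b)] $i\xi+V_s\leq0$ whenever $k<i\leq m$ and $|s-in/k|\leq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\limsup_n V_n/n$. Since $V_n-n\log\rho_q\geq b_q(n)\to\infty$, we have $\sigma\geq\log\rho_q$.

\textit{Case 1: $\sigma>\log\rho_q$.} We take $k=m$, so that (b) is void.

If $\sigma<\infty$, let $n$ run through a sequence with $V_n/n\to\sigma$. Then $b_q(n)=O(n)$, hence $R(n)=o(n)$ by Lemma \ref{lem:rise}. For $n-K\leq s\leq n$ we have $V_n-R(n)\leq V_s\leq\sigma n+o(n)$, so that $\Omega(n)=o(n)$. The expression in (a) is therefore $(\log\rho_q-\sigma)n/m+o(n)$.

If $\sigma=\infty$, we can choose $n$ such that $V_n/n\to\infty$ and $V_n=\max_{s\leq n}V_s$. Then $\Omega(n)\leq R(n)=O(n)$, and the expression in (a) is at most $-V_n/m+O(n)$.

\textit{Case 2: $\sigma=\log\rho_q$.} Now $V_s-\sigma s\to\infty$. For $\tau\in(\sigma,\sigma+1)$ the maximum
\[
M=\max_{s\geq0}\,(V_s-\tau s)\geq 0
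\]
is attained at some $n_0$. As $\tau\downarrow\sigma$ we have $M\to\infty$ and hence $n_0\to\infty$. We will produce one pair $(k,n)$ for every $\tau$ close to $\sigma$. Let
\[
\Delta(s)=M+\tau s-V_s\geq0 .
\]
The set of all $s\geq n_0$ with $\Delta(s)\leq R(s)$ contains $n_0$. Since $1\leq R(s)=O(s)$, the function $R(s)/s^2$ attains its maximum over this set at some $J$. With $S=R(J)\geq1$ we have
\begin{equation}\label{eq:J}
\Delta(J)\leq S,\qquad R(s)\leq\Delta(s)+(m+1)^2S\quad\text{for }J\leq s\leq(m+1)J .
\end{equation}
Note also that, for all $i$ and $s$,
\begin{equation}\label{eq:id}
iV_J-V_s=(i-1)M+\Delta(s)-i\Delta(J)+\tau(iJ-s).
\end{equation}

Let $0=c_1\leq c_2\leq\cdots\leq c_m$ be integers, independent of $\tau$, to be specified below. Call $i\in\{1,\ldots,m\}$ \textit{active} if there is some $s$ with
\[
|s-iJ|\leq c_i\quad\text{and}\quad V_s\geq iV_J-c_iS .
\]
The index $1$ is active, with $s=J$. Let $k$ be the largest active index, and let $n$ be a corresponding value of $s$. For $\tau$ close to $\sigma$ we have $J\leq n\leq(m+1)J$. By \eqref{eq:id} and \eqref{eq:J},
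\[
\Delta(n)\leq\big(c_k+m+(|\sigma|+1)c_k\big)S,\qquad R(n)\leq\Delta(n)+(m+1)^2S .
\]
For $n-K\leq s\leq n$ we have
\[
V_n-R(n)\leq V_s\leq M+\tau s\leq V_n+\Delta(n)+(|\sigma|+1)K,
\]
so that $\Omega(n)\leq R(n)+\Delta(n)+(|\sigma|+1)K$. Together with $V_n\geq kV_J-c_kS$ this yields
\begin{equation}\label{eq:xi}
\xi\leq-V_J+C_kS,
\end{equation}
where $C_k>0$ depends only on $c_k$, $m$, $K$ and $\sigma$. We can therefore fix the integers $c_i$ recursively so that
\[
c_{i+1}\geq\max\{mC_i,\ mc_i+E\}.
\]

Let $k<i\leq m$ and $|s-in/k|\leq E$. Then $|s-iJ|\leq E+mc_k\leq c_i$. As $i$ is not active, we have $V_s<iV_J-c_iS$. Hence $i\xi+V_s\leq(mC_k-c_i)S\leq0$ by \eqref{eq:xi}, which is (b).

Finally, let $t=E+c_m$. If $|s-n/k|\leq E$ then $|s-J|\leq t$. By \eqref{eq:a} and \eqref{eq:b}, with some $q'$ independent of $\tau$,
\begin{align*}
a_q(s)&\leq a_q(J-t)+O(1)=V_{J-t}-b_q(J-t)+O(1)\\
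&\leq V_J+\Delta(J)-b_{q'}(J)+O(1).
\end{align*}
Thus $\xi+a_q(s)\leq(C_k+1)R(J)-b_{q'}(J)+O(1)$. As $\tau\downarrow\sigma$ we have $J\to\infty$, and this bound tends to $-\infty$ by Lemma \ref{lem:rise}. This proves (a).
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a standard Fr\'echet algebra of holomorphic functions. Then every mixing weighted backward shift $B_w$ on $X$ has a dense free hypercyclic algebra. In particular, $HC(B_w)$ is algebrable.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:baire}. Choose a polynomial $y=\sum_{j=0}^py_jf_j\in O$ with $y_p\neq0$. For a sufficiently large integer $L>p$ we find polynomials $u_j\in U_j$ of degree exactly $L\nu_j$, by adding a small multiple of $z^{L\nu_j}$ to a polynomial in $U_j$. The polynomials $g_{\alpha,i}$ in \eqref{eq:exp} then have degree at most $G:=L[\beta]$, and
\begin{equation}\label{eq:deg}
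\deg g_{\alpha,i}<\deg g_{\beta,i}-p,\quad \alpha\neq\beta,\ 0\leq i\leq m,
\end{equation}
where $\deg 0=-\infty$. Let $q$ be such that $u_1+h\in U_1$ whenever $\|h\|_q$ is small enough. We apply Lemma \ref{lem:select} with
\[
K=p+m,\qquad E=m(G+p+1).
\]
The constants below do not depend on the pair $(k,n)$.

Let $D=\deg g_{\beta,k}$. Choose $n'$ with $n-k<n'\leq n$ such that $J=(n'-D)/k$ is an integer, and put $N=n'-p$. Note that $n-K\leq N$. In a new variable $\zeta$, consider the polynomials
\[
g^*(\zeta)=\zeta^Dg_{\beta,k}(1/\zeta),\qquad Y(\zeta)=\sum_{j=0}^py_{p-j}\frac{v_{n'}}{v_{n'-j}}\zeta^j .
\]
We have $g^*(0)\neq0$ and $Y(0)=y_p\neq0$, and the coefficients of $Y$ are bounded by $Ce^{\Omega(n)}$. By the binomial series, $Y/g^*$ has a formal $k$-th root $\sum_j H_j\zeta^j$ with $|H_j|\leq Ce^{p\Omega(n)}$ for $j\leq p$. We define
\[
h=v_{n'}^{-1/k}\sum_{j=0}^pH_jz^{J-j},
\]
with any choice of the root. The coefficients of $h$ are bounded by
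\[
C\exp\big(-V_n/k+(p+1)\Omega(n)\big)\leq Ce^{\xi}.
\]
Moreover, $h$ only involves degrees $s$ with $|s-n/k|\leq E$, and $g_{\alpha,i}h^i$ only involves degrees $s$ with $|s-in/k|\leq E$. In particular, $\|h\|_q\to0$ by Lemma \ref{lem:select}(a).

We now apply $T^N$ to the terms of \eqref{eq:exp}. If $i<k$ then $g_{\alpha,i}h^i$ has degree less than $N$ for large $n$, so that $T^N$ annihilates it. By \eqref{eq:deg} the same is true if $i=k$ and $\alpha\neq\beta$. By the choice of the $H_j$,
\[
g_{\beta,k}h^k=\sum_{j=0}^py_{p-j}f_{n'-j}+\text{terms of degree less than }N,
\]
whence $T^N(g_{\beta,k}h^k)=y$.

There remain the terms with $i>k$. The coefficients of $g_{\alpha,i}h^i$ are bounded by $Ce^{i\xi}$. By Lemma \ref{lem:select}(b), this polynomial is thus a linear combination of at most $2E+1$ vectors $f_s$, with bounded coefficients. Since $s-N\geq n/m-E\to\infty$, \eqref{eq:mix} shows that $T^N(g_{\alpha,i}h^i)\to0$ in $X$.

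Hence $(u_1+h,u_2,\ldots,u_d)$ lies in $U_1\times\cdots\times U_d$ and satisfies \eqref{eq:crit} when $n$ is large.
\end{proof}

For the algebras of Example \ref{ex} the result reads as follows.

\begin{corollary}
Let $B_w$ be a weighted backward shift on $X$. Then $B_w$ has a dense free hypercyclic algebra in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is the Beurling algebra with weight $(n+1)^s$, $s\geq0$, and $|w_1\cdots w_n|/n^{s}\to\infty$;
\item[(b)] $X$ is the Dirichlet type algebra with parameter $s>1$, and $|w_1\cdots w_n|/n^{s/2}\to\infty$;
\item[(c)] $X=A^k(\mathbb D)$, $k\geq0$, and $|w_1\cdots w_n|/n^{k}\to\infty$.
\end{enumerate}
\end{corollary}

\section{Beurling algebras}\label{sec:beur}

In this section we show that the hypotheses of Theorem \ref{thm:main} are needed. The first lemma exploits the fact that an algebra contains uncountably many directions, while an orbit has only countably many times.

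\begin{lemma}\label{lem:sync}
Let $T$ be an operator on a Banach space $X$, and let $x,x'\in X$. For Lebesgue-almost every $\lambda\in\mathbb C$ we have, for all large $N$,
\[
\|T^N(x+\lambda x')\|\leq2\quad\Longrightarrow\quad\|T^Nx\|\leq N\text{ and }\|T^Nx'\|\leq N .
\]
\end{lemma}

\begin{proof}
It suffices to consider $|\lambda|\leq r$, for a fixed $r\geq1$. If $\|T^Nx'\|\geq N/(2r)$, then the set of all $\lambda$ with $\|T^N(x+\lambda x')\|\leq2$ has diameter at most $8r/N$, hence area $O(N^{-2})$. By the Borel--Cantelli lemma, almost every $\lambda$ lies in only finitely many of these sets. If $\|T^Nx'\|<N/(2r)$, then $\|T^N(x+\lambda x')\|\leq2$ implies that $\|T^Nx\|\leq2+N/2$.
\end{proof}

The second lemma is an approximate form of the identity $\deg P^3=3\deg P$. We write $\|\cdot\|_{\ell^1}$ for the sum of the moduli of the coefficients.

\begin{lemma}\label{lem:cube}
For every $C>0$ there is some $C'>0$ with the following property. Let $N\geq1$, and let $P=\sum_{s\leq2.1N}P_sz^s$ be a Laurent polynomial such that
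\[
\|P\|_{\ell^1}\leq C\quad\text{and}\quad\sum_{s>2.1N}|(P^3)_s|\leq CN2^{-N}.
\]
Then $\sum_{s\geq0.8N}|P_s|\leq C'2^{-N/50}$.
\end{lemma}

\begin{proof}
Let $r=2^{1/5}$. On the circle $|z|=r$ we have
\[
|P|^3\leq C^3r^{2.1N}+CN2^{-N}r^{6.3N}=O(r^{2.1N}),
\]
because $r^{4.2N}=2^{0.84N}$. Cauchy's estimates give $|P_s|=O(r^{0.7N-s})$, and it remains to sum over $s\geq0.8N$.
\end{proof}

Now let $\kappa=(\kappa_n)_{n\geq0}$ be a positive log-concave sequence with $\kappa_0=1$. In other words, the quotients $\theta_n=\kappa_n/\kappa_{n-1}$ decrease to a limit $\rho\geq0$. Then $\kappa_{n+j}\leq\kappa_n\kappa_j$, so that
\[
\ell^1(\kappa)=\Big\{x\in\omega:\|x\|=\sum_{n\geq0}|x_n|\kappa_n<\infty\Big\}
\]
is a standard Banach sequence algebra. It is an algebra of holomorphic functions exactly when $\rho>0$, and in that case $\kappa_n/\rho^n$ is non-decreasing. Log-concavity also gives
\begin{equation}\label{eq:lc}
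\kappa_i\kappa_{N-i}\geq\kappa_j\kappa_{N-j},\quad j\leq i\leq N-j .
\end{equation}

The following theorem covers all these algebras. Part (a) is due to Bayart, Costa J\'unior and Papathanasiou and is included for comparison.

\begin{theorem}\label{thm:beurling}
Let $X=\ell^1(\kappa)$ be as above.
\begin{enumerate}
\item[(a)] If $\rho>0$ and $(\kappa_n/\rho^n)_n$ is bounded, then every hypercyclic weighted backward shift on $X$ has a hypercyclic algebra.
\item[(b)] If $\rho>0$ and $\kappa_n/\rho^n\to\infty$, then every mixing weighted backward shift on $X$ has a hypercyclic algebra, but some hypercyclic one has none.
\item[(c)] If $\rho=0$, then some mixing weighted backward shift on $X$ has no hypercyclic algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho>0$, the dilation $(x_n)_n\mapsto(\rho^nx_n)_n$ preserves both the product and the class of weighted shifts, so we may assume that $\rho=1$. In case (a) we then have $X=\ell^1$, and the assertion is contained in \cite[Theorem 1.3]{BCP}. The first half of (b) follows from Theorem \ref{thm:main}.

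In both counterexamples we define $T=B_w$ by prescribing $v_n=\mu_n\kappa_n$, where $\mu_0=1$ and $0<\mu_n\leq2\mu_{n-1}$. Then $\|f_n\|=1/\mu_n$ and
\begin{equation}\label{eq:norm}
\|T^Nx\|=\sum_{s\geq N}|x_s|\kappa_s\frac{\mu_s}{\mu_{s-N}},\qquad(T^Nx)_0=v_Nx_N .
\end{equation}
In particular, $\|T\|\leq2$.

(b) Since $\rho=1$, we have $1\leq\kappa_n\to\infty$ and $\kappa_n=e^{o(n)}$. Let
\[
\eta_N=\max_{N/5\leq i\leq4N/5}\frac{\kappa_N}{\kappa_i\kappa_{N-i}} .
\]
By \eqref{eq:lc} and $\theta_n\to1$ we have $\limsup_N\eta_N\leq1/\kappa_j$ for every $j$, so that $\eta_N\to0$. Choose integers $N_0=0$ and $N_k\geq10N_{k-1}+10k$ such that $\eta_N\leq k^{-2}$ for $N\geq N_k/2$. We put
\[
\mu_n=k\,2^{n-N_k},\quad N_{k-1}<n\leq N_k .
\]
Then $\mu_n\leq2\mu_{n-1}$, and $T$ is hypercyclic because $\mu_{N_k}=k\to\infty$.

We claim that, for every $x\in X$, the vector $x+\lambda x^3$ fails to be hypercyclic for almost every $\lambda$. This excludes a hypercyclic algebra, since for $x\neq0$ that vector vanishes for at most one $\lambda$.

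Suppose that $x+\lambda x^3$ is hypercyclic for some $\lambda$ that satisfies the conclusion of Lemma \ref{lem:sync} with $x'=x^3$. There are infinitely many $N$ with $\|T^N(x+\lambda x^3)-1\|<1/2$. For all large such $N$ we have
\begin{equation}\label{eq:times}
v_N|(x+\lambda x^3)_N|\geq\tfrac12,\qquad\|T^Nx\|\leq N,\qquad\|T^Nx^3\|\leq N .
\end{equation}
We let $N$ tend to infinity through these values, and define $k$ by $N_{k-1}<N\leq N_k$. The first inequality shows that $\mu_N$ is bounded away from $0$. Hence $N_k-N\leq\log_2(Ck)$, and $N/N_k\to1$.

If $2.1N<s\leq6.3N$, then both $s$ and $s-N$ lie in $(N_k,N_{k+1}]$, so that $\mu_s/\mu_{s-N}=2^N$. By \eqref{eq:norm} and \eqref{eq:times},
\[
\sum_{2.1N<s\leq6.3N}\big(|x_s|+|(x^3)_s|\big)\leq2N2^{-N}.
\]
Let $P=\sum_{s\leq2.1N}x_sz^s$. In degrees up to $6.3N$, the series $x^3$ and $P^3$ then differ by at most $CN2^{-N}$ in the $\ell^1$-norm. So Lemma \ref{lem:cube} applies and gives
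\[
\sum_{0.8N\leq s\leq N}|x_s|\leq C2^{-N/50}.
\]

Now consider $(x^3)_N=\sum_{i+j+l=N}x_ix_jx_l$. The terms that contain an index of size at least $0.8N$ contribute at most $C2^{-N/50}$. In each of the other terms the largest index, say $i$, lies in $[N/3,4N/5]$, so that $\kappa_i\kappa_j\kappa_l\geq\kappa_i\kappa_{N-i}\geq\kappa_N/\eta_N$. These terms contribute at most $\eta_N\|x\|^3/\kappa_N$. Since $v_N\leq k\kappa_N$ and $k\leq N$, we obtain
\[
v_N|(x+\lambda x^3)_N|\leq Ck\kappa_N2^{-N/50}+Ck\eta_N\to0,
\]
which contradicts \eqref{eq:times}.

(c) Let $\mu_n=\min\{2\mu_{n-1},\theta_n^{-1/2}\}$ for $n\geq1$. Then $\mu_n\to\infty$, so that $T$ is mixing. Let $x\in X$ and $x'=x-x_0$. The series $x^2-2x_0x$ and $(x')^2$ differ by a constant. Since $x'_0=0$, \eqref{eq:lc} gives, for $N\geq2$,
\[
|(T^N(x^2-2x_0x))_0|\leq v_N\sum_{i=1}^{N-1}|x_i||x_{N-i}|\leq\frac{\mu_N\kappa_N}{\kappa_1\kappa_{N-1}}\|x\|^2\leq\frac{\theta_N^{1/2}}{\kappa_1}\|x\|^2\to0 .
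\]
Thus $x^2-2x_0x$ is not hypercyclic. If $x$ belongs to a hypercyclic algebra we must therefore have $x(x-2x_0)=0$. Then $x$ is constant, and so it is not hypercyclic. Hence there is no hypercyclic algebra.
\end{proof}

\section{Bilateral shifts on the Wiener algebra}\label{sec:bil}

We now consider $\ell^1(\mathbb Z)$ under convolution, and write its elements as Laurent series. A bounded sequence $(w_n)_{n\in\mathbb Z}$ of non-zero numbers defines the bilateral shift $B_wz^n=w_nz^{n-1}$. We define $v_n$, $n\in\mathbb Z$, by $v_0=1$ and $v_n=w_nv_{n-1}$, and we keep the notation $V_n$ and $f_n$. The shift is mixing if and only if $|v_n|\to\infty$ as $|n|\to\infty$. It is hypercyclic if and only if there are integers $N_l\to\infty$ with $|v_{j\pm N_l}|\to\infty$ for every $j\in\mathbb Z$; see \cite{Sa} and \cite[Section 4.1]{GP}.

Terms of low degree are no longer annihilated by the shift. We therefore need a variant of Lemma \ref{lem:select} that controls all powers of the perturbation.

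\begin{lemma}\label{lem:contact}
Let $(V_s)_{s\geq0}$ be a real sequence such that $V_0=0$ and $\sigma=\limsup_sV_s/s$ is finite, and let $m\geq1$. Then there are $k\in\{1,m\}$ and a sequence of integers $n\to\infty$ along which:
\begin{enumerate}
\item[(a)] $\limsup\,(V_{n+t}-V_n)\leq\sigma t$ for every $t\in\mathbb Z$;
\item[(b)] for every $E>0$ we have $V_s\leq\frac ikV_n+O(1)$ whenever $1\leq i\leq m$ and $|s-in/k|\leq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\sup_s(V_s-\sigma s)=\infty$. For $\tau>\sigma$, let $n$ be a point where $V_s-\tau s$ attains its maximum $M\geq0$. Then $n\to\infty$ as $\tau\downarrow\sigma$. We have $V_s\leq M+\tau s$, with equality at $n$. This gives (a), and it gives (b) with $k=1$ because $M+\tau in\leq iV_n$.

Otherwise there is some $M$ with $V_s\leq M-1+\sigma s$ for all $s$. For $\tau<\sigma$, the maximum
\[
\varepsilon=\max_{s\geq1}\frac{V_s-M-\tau s}{s^2}
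\]
is positive and attained at some $n$. From $0<\varepsilon n^2\leq(\sigma-\tau)n-1$ we get $n\geq1/(\sigma-\tau)$ and $\varepsilon n\leq\sigma-\tau$. The convex function $\Phi(s)=M+\tau s+\varepsilon s^2$ satisfies $V_s\leq\Phi(s)$ for $s\geq1$, with equality at $n$. As $\tau\uparrow\sigma$, its derivative tends to $\sigma$ uniformly on $[0,2n]$. This gives (a). It also gives (b) with $k=m$, since $\Phi(in/m)\leq\frac im\Phi(n)+(1-\frac im)M$.
\end{proof}

\begin{theorem}\label{thm:bil}
Every mixing bilateral weighted shift on $\ell^1(\mathbb Z)$ has a dense free hypercyclic algebra for the convolution product.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:baire} to $T=B_w$. Since $w$ is bounded and $V_s\to\infty$, we have $0\leq\sigma<\infty$. Let $k$ and the integers $n$ be given by Lemma \ref{lem:contact}. After passing to a subsequence, the remainder $r$ of $n$ modulo $k$ is constant, and
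\[
v_{n+t}/v_n\to\gamma_t,\qquad|\gamma_t|\leq e^{\sigma t},\qquad t\in\mathbb Z .
\]
Boundedness of $w$ implies that $\gamma_t\neq0$ for $t\leq0$.

Choose $y=\sum_{|j|\leq p}y_jf_j\in O$ and put $N=n-p$. For every fixed Laurent polynomial $G$ we have
\begin{equation}\label{eq:Gamma}
T^N(v_n^{-1}z^nG)\to\Gamma(G):=\sum_tG_t\gamma_tf_{t+p}.
\end{equation}
The Laurent polynomial $Y=\sum_{|j|\leq p}y_j\gamma_{j-p}^{-1}z^{j-p}$ satisfies $\Gamma(Y)=y$. The norm $\|G\|_\sigma=\sum_t|G_t|e^{\sigma t}$ is submultiplicative, and
\begin{equation}\label{eq:Gammab}
\|\Gamma(G)\|\leq\|G\|_\sigma\max_{t\in\operatorname{supp}G}\|f_{t+p}\| .
\end{equation}
Let $\zeta=e^{-\sigma}z$. Then $\|\zeta^t\|_\sigma=1$ for all $t$, and $\|\zeta^t\|\leq1$ for $t\geq0$.

Fix Laurent polynomials $u_j^0\in U_j$ and $\varepsilon>0$ such that
\[
u_j:=u_j^0+\varepsilon\zeta^{L\nu_j}\in U_j
\]
for every $L\geq1$. We take for $L$ a large multiple of $k$. Until $L$ is fixed, all constants are independent of it. Let $D=L[\beta-k\iota_1]$ and $c=\binom mk\varepsilon^{|\beta|-k}$, where $|\beta|=\sum_j\beta_j$. When we expand $g_{\alpha,k}$ we obtain a sum of powers $\zeta^{L[\alpha']}$, with $\alpha'\leq\alpha-k\iota_1$ coordinatewise, multiplied by Laurent polynomials that do not depend on $L$. The exponent $D$ occurs only for $\alpha=\beta$, with coefficient $c$, and all other exponents lie in $[0,D-L]$. Thus, with Kronecker's symbol $\delta_{\alpha\beta}$,
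\[
\zeta^{-D}g_{\alpha,k}=c\,\delta_{\alpha\beta}+G_\alpha,\qquad\|G_\alpha\|_\sigma\leq C,\qquad\operatorname{supp}G_\alpha\subset[-D-C,-L+C].
\]

Next we construct an approximate $k$-th root of $Z=z^rY/c$, using a two-term device as in \cite[Lemma 3.3]{FG}. With $K=D+L$, let
\[
H=\zeta^K+\tfrac1k\zeta^{-(k-1)K}Z .
\]
Then $H^k=\sum_{i=0}^k\binom kik^{-i}\zeta^{kK(1-i)}Z^i=Z+H'$, where $\|H'\|_\sigma\leq C$ and $H'$ is supported in $\{|t|\geq K-C\}$. Multiplying out, we find that
\[
z^{-r}\zeta^{-D}g_{\alpha,k}H^k=\delta_{\alpha\beta}Y+G'_\alpha,
\]
where $\|G'_\alpha\|_\sigma\leq C$ and $G'_\alpha$ is supported in $\{|t|\geq L-C\}$. Since $f_t\to0$ as $|t|\to\infty$, \eqref{eq:Gammab} allows us to fix $L$ so large that
\[
y+\Gamma(G'_\beta)\in O\quad\text{and}\quad\Gamma(G'_\alpha)\in W\text{ for }\alpha\neq\beta .
\]

Finally, let
\[
h=v_n^{-1/k}z^{(n-r)/k}\zeta^{-D/k}H,
\]
and let $n\to\infty$. We have $g_{\alpha,k}h^k=v_n^{-1}z^n(\delta_{\alpha\beta}Y+G'_\alpha)$, so that \eqref{eq:Gamma} gives
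\[
T^N(g_{\alpha,k}h^k)\to\delta_{\alpha\beta}\,y+\Gamma(G'_\alpha).
\]
For $1\leq i\leq m$, Lemma \ref{lem:contact}(b) shows that $h^i$ and $g_{\alpha,i}h^i$ are linear combinations, with bounded coefficients, of vectors $f_s$ with $s=in/k+O(1)$. The same holds trivially for $i=0$. It follows that $h\to0$. It also follows that $T^N(g_{\alpha,i}h^i)\to0$ for $i\neq k$, because then $|s-N|\to\infty$. By \eqref{eq:exp}, the tuple $(u_1+h,u_2,\ldots,u_d)$ has the required properties for large $n$.
\end{proof}

On $\ell^1$, hypercyclicity of a unilateral shift suffices for a hypercyclic algebra. On $\ell^1(\mathbb Z)$ the situation is different.

\begin{theorem}\label{thm:bilneg}
There is a hypercyclic bilateral weighted shift on $\ell^1(\mathbb Z)$ such that, for every $x\in\ell^1(\mathbb Z)$, the vector $x+\lambda x^3$ is hypercyclic only for $\lambda$ in a set of measure zero. In particular, it has no hypercyclic algebra.
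\end{theorem}

\begin{proof}
Let $N_0=K_0=0$, and choose integers $K_l\geq100N_{l-1}+l$ and $N_l\geq1000\,lK_l$ for $l\geq1$. With $N_l^\pm=\pm N_l+K_l$ we define
\[
v_n=\begin{cases}2^{\,n-N_l+K_l},&N_{l-1}^+<n\leq N_l^+,\quad l\geq1,\\[1mm]
4^{\,n+N_l+K_l},&N_{l+1}^-<n\leq N_l^-,\quad l\geq0 .\end{cases}
\]
Then $w_n=v_n/v_{n-1}$ equals $2$ or $4$, except at the points $n=N_l^\pm+1$, where $w_n\leq1$. Since $v_{j\pm N_l}\geq2^{K_l+j}$ for $|j|\leq K_l$, the shift $T=B_w$ is hypercyclic. We have
\[
\|T^Nx\|=\sum_{s\in\mathbb Z}|x_s|\frac{v_s}{v_{s-N}} .
\]

Suppose that $x+\lambda x^3$ is hypercyclic for some $\lambda$ that satisfies the conclusion of Lemma \ref{lem:sync} with $x'=x^3$. As before, \eqref{eq:times} holds for infinitely many $N$, and we let $N\to\infty$ through these values. Define $k$ by $N_{k-1}^+<N\leq N_k^+$. Since $v_N$ is bounded away from $0$, we have $|N-N_k|\leq K_k+C$. Thus $N/N_k\to1$ and $v_N\leq4^{K_k}=e^{o(N)}$.

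We have $v_s/v_{s-N}\geq2^N$ unless $s$ lies in one of the intervals $(N_l^\pm,N_l^\pm+N]$; we call $l$ the level of such an interval. Those of level $l\leq k$ are contained in $I=[-2.1N,2.1N]$. Let $F$ be the union of those of level $l>k$; it is disjoint from $[-7N,7N]$. By \eqref{eq:times},
\begin{equation}\label{eq:off}
\sum_{s\notin I\cup F}\big(|x_s|+|(x^3)_s|\big)\leq2N2^{-N}.
\end{equation}

Consider a sum of three elements of $I\cup F$, at least one of which lies in $F$, and let $l>k$ be the highest level that occurs. The summands of level $l$ differ from $\pm N_l+K_l$ by at most $N\leq3N_{l-1}$, and the others have modulus at most $3N_{l-1}$. The sum is therefore of the form $aN_l+bK_l+\vartheta$ with $a\in\mathbb Z$, $1\leq b\leq3$ and $|\vartheta|\leq9N_{l-1}$. Whether or not $a=0$, its modulus is at least $K_l-9N_{l-1}>7N$. In view of \eqref{eq:off}, the Laurent polynomial $P=\sum_{s\in I}x_sz^s$ thus satisfies
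\begin{equation}\label{eq:P}
\sum_{|s|\leq7N}|(x^3-P^3)_s|\leq CN2^{-N}.
\end{equation}
By \eqref{eq:off} and \eqref{eq:P} we may apply Lemma \ref{lem:cube}, which gives $\sum_{s\geq0.8N}|P_s|\leq C2^{-N/50}$.

For $0.1N\leq s\leq0.8N$ we have $N_{k-1}^+<s\leq N_k^+$ and $N_k^-<s-N\leq N_{k-1}^-$. Hence
\[
\frac{v_s}{v_{s-N}}=2^{N-s+o(N)}\geq2^{N/10}.
\]
Using $\|T^Nx\|\leq N$ once more, we arrive at $\sum_{s\geq0.1N}|P_s|\leq C2^{-N/50}$. Every term of $(P^3)_N$ contains an index of size at least $N/3$. With \eqref{eq:P} we conclude that $|x_N|+|(x^3)_N|\leq C2^{-N/50}$. Since $v_N=e^{o(N)}$, this contradicts \eqref{eq:times}.
\end{proof}

\begin{remark}
The obstruction in Theorems \ref{thm:beurling}(b) and \ref{thm:bilneg} cannot be detected by powers, unlike the one for translations in \cite{ACPS}. In a unital commutative Banach algebra the maps $x\mapsto x^m$ are continuous and open on the group of invertible elements. By Baire's theorem, every hypercyclic operator on such an algebra therefore has a vector all of whose powers are hypercyclic.
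\end{remark}

\section{The algebra of formal power series}\label{sec:omega}

The algebra $\omega$ contains divergent series and is not covered by Theorem \ref{thm:main}. All weighted backward shifts on it have algebrable sets of hypercyclic vectors by \cite[Corollary 3.9]{FG}. It turns out that this has nothing to do with shifts.

\begin{theorem}\label{thm:omega}
Every hypercyclic operator on $\omega$ has a dense free hypercyclic algebra for the Cauchy product.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:baire}. There are $r\geq1$ and polynomials $u_j^0$ and $y$ such that $U_j$, $O$ and $W$ contain all series that are congruent modulo $z^r$ to $u_j^0$, $y$ and $0$, respectively. A non-zero continuous linear functional on $\omega$ has the form $\ell(x)=\sum_{s\leq n}c_sx_s$ with $c_n\neq0$, and we call $n$ its degree. Let $\mathcal L_N$ be the span of the functionals $x\mapsto(T^Nx)_i$, $0\leq i<r$.

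The adjoint $T^*$ of a hypercyclic operator has no eigenvalues \cite[Lemma 2.53]{GP}. So the dual of $\omega$ is a torsion-free module over $\mathbb C[t]$, with $t$ acting as $T^*$. In particular, $\dim\mathcal L_N=r$. For any $D\geq r$, the submodule generated by the functionals of degree at most $D$ is finitely generated and torsion-free, hence free. In a free module, a given finite-dimensional subspace contains no non-zero multiple of $t^N$ once $N$ is large. Thus $\mathcal L_N$ has a basis $\ell_1,\ldots,\ell_r$ with degrees $n_1<\cdots<n_r$, where $n_1\to\infty$ as $N\to\infty$. It suffices to show that, for some $N$, the values
\[
\ell_i(u^\alpha),\quad1\leq i\leq r,\ \alpha\in A,
\]
can be prescribed arbitrarily, with $u_j\equiv u_j^0$ modulo $z^r$.

Along a subsequence of the integers $N$, each gap $n_{i+1}-n_i$ is either constant or tends to infinity. The gaps of the second kind divide $\{1,\ldots,r\}$ into clusters. Let $L\geq r$ exceed all differences $n_i-n_{i'}$ within a cluster, and put $K=L[\beta]+L$. We fix $N$ in the subsequence such that $n_1>2K$ and the gaps between clusters exceed $K$.

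Consider a cluster $I$, and let $n$ be its largest degree. For $i\in I$ we can write $\ell_i(x)=(Q_ix)_n$, where $Q_i$ is a polynomial that vanishes at $0$ to the exact order $n-n_i<L$. Let $u_j=u_j^0+\lambda z^{L\nu_j}$. If $\lambda$ is large then, for every cluster $I$ and every $j$, the series
\begin{equation}\label{eq:indep}
Q_iu^{\alpha-\iota_j},\qquad i\in I,\ \alpha\in A,\ \alpha_j\geq1,
\end{equation}
are linearly independent modulo $z^K$. Indeed, after division by $\lambda^{|\alpha|-1}$ they tend, as $\lambda\to\infty$, to the series $Q_iz^{L[\alpha-\iota_j]}$, whose orders of vanishing are distinct and less than $K$. We fix such a $\lambda$.

We now correct $u$ for one cluster after the other, in increasing order. For the cluster $I$ we add to $u_j$ a term $z^{n-K+1}H_j$, where $\deg H_j<K$. This changes neither $u$ modulo $z^K$ nor the values $\ell_i(u^\alpha)$ that belong to earlier clusters. Since $2(n-K+1)>n$, for $i\in I$ it increases $\ell_i(u^\alpha)$ by exactly
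\[
\sum_{j:\,\alpha_j\geq1}\alpha_j\big(Q_iu^{\alpha-\iota_j}H_j\big)_{K-1}.
\]
These expressions define a linear map of $(H_1,\ldots,H_d)$ into $\mathbb C^{I\times A}$, and we claim that it is onto. Suppose that $(c_{i,\alpha})$ annihilates its range. Then, for every $j$,
\[
\sum_{i\in I}\ \sum_{\alpha\in A,\ \alpha_j\geq1}c_{i,\alpha}\alpha_jQ_iu^{\alpha-\iota_j}\equiv0\pmod{z^K}.
\]
The independence of the series \eqref{eq:indep} gives $c_{i,\alpha}\alpha_j=0$ for all $i$, $\alpha$ and $j$. Since $0\notin A$, all $c_{i,\alpha}$ vanish, which proves the claim. Hence the values belonging to $I$ can be prescribed, and after the last cluster we obtain the desired $u$.
\end{proof}

\end{document}
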